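# The telescope conjecture and thick subcategories for gentle algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the telescope conjecture for the unbounded derived category of every finite-dimensional graded gentle algebra, over any field. We also classify all thick subcategories of perfect complexes, including those generated by band objects, in terms of subsurfaces of the associated surface. Together, these results classify the smashing subcategories. The telescope conjecture follows for partially wrapped Fukaya categories of surfaces and for cycles of projective lines.

## 1. Introduction

A localizing subcategory of a compactly generated triangulated category is *smashing* if its inclusion has a right adjoint that preserves coproducts. The *telescope conjecture* for the category asserts that every smashing subcategory is generated by compact objects of the ambient category. No tensor-ideal condition is imposed.

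### Previous results

The conjecture holds for derived categories of commutative noetherian rings (Neeman [N1]) and of hereditary rings (Krause–Šťovíček [KŠ]), and hence for the projective line (see [KS]). It also holds for Dynkin quivers over commutative noetherian rings (Antieau–Stevenson [AS]) and for finite quivers over commutative artinian rings (Hrbek–Sabatini [HS]). It fails for general rings (Keller [Ke1]), even in global dimension two [KŠ].

Krause [Kr] related the conjecture to idempotent ideals of maps between compact objects. Šťovíček [Š] showed how to control these ideals when the transfinite radical vanishes. Finiteness arguments of this kind are available for derived-discrete algebras by Bobiński–Krause [BK].

A gentle algebra has an associated marked surface [HKK, LP, OPS]. The hereditary and derived-discrete gentle algebras give discs and annuli. On every other surface there are densely factorisable maps, so the transfinite radical does not vanish. I know of no earlier proof of the conjecture for any such surface.

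Thick subcategories were classified for discrete derived categories of finite global dimension by Broomhead [Br]. For gentle algebras of finite global dimension, Page [Pa] classified those generated by string objects. Schroll's 2026 survey [Sch] records the case of band objects as open.

### New results

Let $k$ be any field. Graded algebras are regarded as dg algebras with zero differential. Ordinary algebras are the case of trivial grading.

**Theorem A.** *Let $A$ be a finite-dimensional graded gentle algebra. Every smashing subcategory of $D(A)$ is generated by objects of $\operatorname{per}A$. Thus $\mathcal S\mapsto\mathcal S\cap\operatorname{per}A$ is a bijection from smashing subcategories of $D(A)$ to thick subcategories of $\operatorname{per}A$.*

Suppose now that $A$ is connected and homologically smooth, with surface $\Sigma$. Indecomposable perfect complexes are strings, which lie on arcs, and bands, which lie on primitive closed curves of winding number zero. We fix an orientation of each closed curve. A band then has a *support*, a maximal ideal of $R=k[t^{\pm1}]$. For algebraically closed $k$ this is its eigenvalue.

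A *marked subsurface* is a compact, possibly empty or disconnected, subsurface $F\subset\Sigma$ such that:

- $F\cap\partial\Sigma$ consists of small intervals around some of the marked points;
- every component is $\pi_1$-injective;
- no component is an unmarked annulus or a disc with at most one marked point.

We say that $F$ *carries* an arc if the arc is homotopic into $F$ relative to its endpoints. It carries a primitive closed curve if the curve is homotopic into $F$ but is not homotopic to an unmarked boundary circle of $F$.

**Theorem B.** *The thick subcategories of $\operatorname{per}A$ are in bijection with the pairs $(F,\Theta)$, where*

- *$F$ is an isotopy class of marked subsurfaces;*
- *$\Theta$ is a set of pairs $(c,\mathfrak q)$, with $c$ an isotopy class of non-contractible simple closed curves of winding number zero and $\mathfrak q\subset R$ a maximal ideal, such that the distinct curves occurring can be drawn disjoint from each other and from $F$.*

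*The indecomposables of the subcategory $\mathcal T(F,\Theta)$ are all strings and bands on curves carried by $F$, and the bands on $c$ with support $\mathfrak q$ for $(c,\mathfrak q)\in\Theta$.*

*We have $\mathcal T(F,\Theta)\subset\mathcal T(F',\Theta')$ if and only if $F$ is isotopic into $F'$ and $F'$ carries $c$ for every $(c,\mathfrak q)\in\Theta\setminus\Theta'$.*

Section 8 extends the classification to non-smooth algebras and to $D^b(\operatorname{mod}A)$, and gives the geometric applications.

### Method

The starting point is the key idea of [Br], which builds on [IT]. In the universal cover, cones concatenate and resolve arcs, so a thick subcategory determines non-crossing data. We extend this to arcs ending at infinity. Every *localizing* subcategory then gives an equivariant non-crossing partition of a circle at infinity. (For infinite non-crossing partitions in a different setting, see [GZ].)

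The second ingredient is that triangulated subcategories are closed under tensoring with unipotent local systems. By Magnus's theorem these separate the elements of a free group, which allows us to lift Krause's ideals to the universal cover.

We use the classification of indecomposables stated in §2, standard facts about trees and surfaces, and the following results.

**(N)** [N2] If $\mathcal Y$ is a set of compact objects in a compactly generated category, then $\operatorname{Loc}\mathcal Y$ is smashing, and the compact objects lying in it form $\operatorname{thick}\mathcal Y$.

**(K)** [Kr, Theorem A] Let $\mathcal S$ be smashing, and let $I$ be the ideal of maps between compact objects that factor through $\mathcal S$. Every map from a compact object $X$ to an object of $\mathcal S$ factors through a map $X\to X'$ in $I$. In particular, $I=I^2$.

**(M)** (Magnus; see [P, Chapter VI].) If $\pi$ is a free group and $\mathfrak a\subset k\pi$ is the augmentation ideal, then $\bigcap_n\mathfrak a^n=0$.

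We usually suppress shifts. Maps are homogeneous of arbitrary degree, and $\operatorname{Hom}^*$ denotes the sum over all degrees.

## 2. The model

### Ordered graphs

An *ordered graph* $\Gamma$ is a connected, locally finite graph with at least one edge, together with a total order on the half-edges at each vertex and an integer $d(\alpha)$ for each half-edge $\alpha$. Write $e(\alpha)$ for the edge containing $\alpha$.

For finite $\Gamma$, let $A_\Gamma$ have a basis consisting of orthogonal idempotents $1_e$, one for each edge, and elements $(\beta|\alpha)\in1_{e(\beta)}A_\Gamma1_{e(\alpha)}$ of degree $d(\beta)-d(\alpha)$, one for each pair $\alpha<\beta$ at a vertex. Set $(\gamma|\beta)(\beta|\alpha)=(\gamma|\alpha)$. All other products of two such elements are zero.

Every connected finite-dimensional graded gentle algebra has this form [OPS, §1]. Its surface $\Sigma$ is the ribbon surface of $\Gamma$. Each vertex gives a marked point on $\partial\Sigma$, between its last and first half-edges. The algebra is homologically smooth exactly when every boundary component has a marked point [LP, OPS].

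### A category of large objects

Let $\Gamma$ be any ordered graph. For a family $M=(M_e)$ of graded vector spaces of arbitrary dimension, put
$$M_v=\bigoplus_{\alpha\text{ at }v}M_{e(\alpha)}\otimes u_\alpha,\qquad \deg u_\alpha=d(\alpha).$$
A *graded map* $f:M\to N$ consists of linear maps $f_e:M_e\to N_e$ and $f_v:M_v\to N_v$ of one common degree. We require that the block of $f_v$ from $\alpha$ to $\beta$ is zero for $\alpha>\beta$, and equals $f_{e(\alpha)}\otimes1$ for $\alpha=\beta$.

An *object* is a family with a graded endomorphism $\delta$ of degree one such that $\delta^2=0$. Objects form a dg category. Its homotopy category $\mathcal K(\Gamma)$ is triangulated, with cones, coproducts and products formed edgewise.

For finite $\Gamma$, these objects are the right dg $A_\Gamma$-modules with underlying graded module $\bigoplus_eM_e\otimes1_eA_\Gamma$. Thus $D(A_\Gamma)$ is the localizing subcategory of $\mathcal K(\Gamma)$ generated by the $1_eA_\Gamma$. Objects of finite total dimension are compact in $\mathcal K(\Gamma)$.

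**Lemma 2.1.** *A map that is a quasi-isomorphism on every edge is invertible in $\mathcal K(\Gamma)$.*

*Proof.* Choose contractions of the edge complexes of its cone, and extend them to a block-diagonal graded map $s$. Then $\delta s+s\delta$ is unitriangular at every vertex. It is therefore both invertible and null-homotopic. ∎

**Until §8, $\Gamma$ is finite and $A=A_\Gamma$ is homologically smooth.**

Let $p:T\to\Gamma$ be the universal cover, and let $\pi$ be its deck group, which is free. Pullback $p^*$ identifies objects and graded maps on $\Gamma$ with $\pi$-equivariant ones on $T$. Sums and products over the fibres define its left and right adjoints $p_!$ and $p_*$. These agree on objects supported on finitely many edges. Also $p^*p_!N=\bigoplus_{g\in\pi}gN$.

### The circle

Let $\mathbb S$ be the set of vertices and ends of $T$, with the usual compact topology. Vertices are isolated points.

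The *directions* at a vertex $v$ are its half-edges and one extra, largest symbol $\infty$. A point $x\ne v$ lies in the direction of the first half-edge of the path from $v$ to $x$. The point $v$ itself lies in direction $\infty$. Three distinct points lie in distinct directions at their median vertex, and the cyclic order of these directions defines a $\pi$-invariant cyclic order on $\mathbb S$.

A chain of inequalities in $\mathbb S$ means that the points occur in that order during one turn. The points in a given direction form a clopen interval, and these intervals are a basis for the topology. Open intervals $(x,y)$ are open, and monotone sequences converge.

Every end is a limit of vertices from both sides. Otherwise a ray to it would eventually have no direction branching off on one side, so it would follow an unmarked boundary component.

A *line* $ab$ is the path in $T$ between distinct points $a,b\in\mathbb S$. It is *finite* if $a$ and $b$ are vertices. Two lines *cross* if their endpoints strictly alternate. They *meet* if they cross or share an endpoint.

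Each $g\ne1$ in $\pi$ has an axis $g^-g^+$. For $x\in(g^-,g^+)$ the sequence $g^nx$ increases to $g^+$. For $y\in(g^+,g^-)$ the sequence $g^{-n}y$ increases to $g^-$. Two axes with a common end coincide.

### Strings and bands

Define $L_{ab}\in\mathcal K(T)$ by placing one basis vector on each edge of $ab$. At each interior vertex of the line, $\delta$ maps the basis vector at the smaller half-edge to the one at the larger half-edge.

This determines the grading up to shift. When the line enters a vertex through $\alpha$ and leaves through $\beta$, the degree changes by $d(\alpha)-d(\beta)\pm1$, with the plus sign if $\alpha<\beta$. Let $w(g)$ be the sum of these changes over one period of the axis of $g$. Up to sign, this is the winding number. It is invariant under conjugation, and $w(g^n)=nw(g)$ for all integers $n\ne0$.

A *string* is an object $p_!L_{ab}$ with $ab$ finite. Suppose $g$ is not a proper power and $w(g)=0$. Then translation by $g$ gives an action of $R$ on $p_!L_{g^-g^+}$, free of finite rank on each edge. For a finite-dimensional indecomposable $R$-module $V$, the corresponding *band* is
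$$B(g,V)=V\otimes_Rp_!L_{g^-g^+}.$$
Its support is that of $V$. It fits into a triangle
$$V\otimes_kp_!L_{g^-g^+}\xrightarrow{\,t\otimes1-1\otimes t\,}V\otimes_kp_!L_{g^-g^+}\longrightarrow B(g,V)\longrightarrow.\tag{1}$$
We fix one $g$ for each closed curve.

The *lifts* of a string or band $X$ are the $\pi$-translates of its defining line. The object $p^*X$ is a locally finite direct sum of copies of the $L_\ell$, with $\ell$ running over the lifts.

**Classification of objects** ([HKK, Theorem 4.3], [OPS, §2 and appendices]; for ungraded algebras, [BM]). *The category $\operatorname{per}A$ is Krull–Schmidt. Its indecomposables are the shifts of strings and bands, and no band is isomorphic to a string.*

## 3. The partition of a localizing subcategory

**Lemma 3.1.** *Let $a<b\le c<a$. Then $\operatorname{Hom}^*(L_{ab},L_{ac})$ is one-dimensional, spanned by a map $u_{bc}$ that is the identity on common edges. If $b\ne c$, then $\operatorname{Hom}^*(L_{ac},L_{ab})=0$ and the cone of $u_{bc}$ is $L_{bc}$. If $a<b\le c\le c'<a$, then $u_{cc'}u_{bc}\ne0$.*

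*Proof.* For the moment allow $b$ and $c$ in either order. Put $L=L_{ab}$ and $L'=L_{ac}$, graded so that they agree on common edges. There is an exact sequence of complexes
$$0\to\operatorname{hom}(L,L')\to\prod_v\operatorname{hom}_{\rm tri}(L_v,L'_v)\to\prod_e\operatorname{hom}(L_e,L'_e)\to0.$$
Here "tri" denotes triangular maps, and the last map takes the difference of the two diagonal blocks belonging to each edge.

Only the common part of the two lines contributes. Where the lines agree at $v$, the vertex term has cohomology $k\cdot\mathrm{id}$. If $b\ne c$, the only other contribution is at the median $m$. Let $\alpha,\beta,\gamma$ be the directions of $a,b,c$ at $m$, and write $\beta\gamma$ for the block from $\beta$ to $\gamma$. The term at $m$ is as follows.

| Order | Allowed blocks | Basis of cohomology |
|---|---|---|
| $\alpha<\beta<\gamma$ | $\alpha\alpha,\ \beta\gamma,\ \alpha\gamma$ | $\alpha\alpha+\beta\gamma$ |
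| $\beta<\gamma<\alpha$ | $\alpha\alpha,\ \beta\gamma,\ \beta\alpha$ | $\alpha\alpha+\beta\gamma$ |
| $\gamma<\alpha<\beta$ | $\alpha\alpha$ | $\alpha\alpha$ |
| $\alpha<\gamma<\beta$ | $\alpha\alpha,\ \alpha\gamma$ | none |
| $\beta<\alpha<\gamma$ | $\alpha\alpha,\ \alpha\gamma,\ \beta\alpha,\ \beta\gamma$ | none |
| $\gamma<\beta<\alpha$ | $\alpha\alpha,\ \beta\alpha$ | none |

If the largest direction is $\infty$, delete every block involving it. The table remains correct.

On cohomology, the last map of the sequence takes successive differences along a finite or infinite path. For $b=c$, and in the first three rows, it is surjective with one-dimensional kernel. In the last three rows the term at $m$ is missing, and the map is bijective. This proves the statements about Hom.

To compute the cone, cancel the identity on the common edges. What remains are the branches from $m$ to $b$ and from $m$ to $c$. If both are nonempty, one arrow joins them. This arrow is $\beta\to\gamma$ in the first two rows, and the composite $\gamma\to\alpha\to\beta$ in the third. After changing signs of basis vectors, the result is $L_{bc}$.

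Finally, if $a$ is an end, the maps $u$ are the identity on edges near $a$. If $a$ is a vertex, they are isomorphisms on the one-dimensional complexes at $a$. In both cases their composites are nonzero. ∎

**Corollary 3.2.**

1. *$\operatorname{Hom}^*(L_{ab},L_\ell)$ is one-dimensional if $\ell=a'b'$ with $a\le a'<b\le b'<a$, and is zero otherwise.*
2. *A nonzero map $L_{ab}\to L_{a'b'}$ as in (1) factors through $L_\ell$ if and only if $\ell$ has one endpoint in $[a,a']$ and the other in $[b,b']$.*
3. *If $a<a'<b<b'<a$, the fibre of this map is $L_{aa'}\oplus L_{bb'}$.*

*Proof.* Take finitely many points $a<x_1<\dots<x_n<a$. By Lemma 3.1 and [Ke2], the $L_{ax_i}$ generate a copy of the bounded derived category of the linearly oriented $A_n$ quiver. They correspond to the projectives $P_1\subset\dots\subset P_n$, and $L_{x_ix_j}$ corresponds to $P_j/P_i$. The assertions are now the usual descriptions of maps $P_r\to P_j/P_i$, their factorisations, and their kernels and cokernels. ∎

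**Lemma 3.3.** *Suppose $a_1\le a_2\le\dots\le a<b_1\le b_2\le\dots\le b<a_1$, with $a_n\to a$ and $b_n\to b$. Then $L_{ab}$ is the homotopy colimit of nonzero maps $L_{a_nb_n}\to L_{a_{n+1}b_{n+1}}$.*

*Proof.* By Corollary 3.2, choose nonzero maps $\varphi_n:L_{a_nb_n}\to L_{ab}$ and compatible transition maps. They induce a map from the homotopy colimit to $L_{ab}$.

An edge outside $ab$ is eventually outside $a_nb_n$. An edge of $ab$ eventually lies on both $a_nb_n$ and $a_nb$. Then $\varphi_n$ is invertible on that edge, by Lemma 3.1 and the factorisation through $L_{a_nb}$. Apply Lemma 2.1. ∎

For a localizing subcategory $\mathcal S\subset\mathcal K(\Gamma)$, define
$$a\sim b\iff a=b\ \text{ or }\ p_!L_{ab}\in\mathcal S.$$

**Proposition 3.4.**

1. *This is a $\pi$-invariant equivalence relation on $\mathbb S$. We call its classes blocks.*
2. *If $ab$ crosses $a'b'$, with $a\sim b$ and $a'\sim b'$, then all four points lie in one block.*
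3. *If $g\ne1$ stabilises a block that meets both $(g^-,g^+)$ and $(g^+,g^-)$, then $g^-\sim g^+$.*

*Proof.* Transitivity follows from the cone in Lemma 3.1. Part (2) follows from Corollary 3.2(3), since $\mathcal S$ is closed under summands. For (3), take $x\in(g^-,g^+)$ and $y\in(g^+,g^-)$ in the block, and apply Lemma 3.3 to $a_n=g^{-n}y$ and $b_n=g^nx$. ∎

For $\mathcal S=D(A)$, all vertices are equivalent. By Lemma 3.3, every $p_!L_{ab}$ is a homotopy colimit of strings. Together with triangle (1), this shows that our explicit strings and bands lie in $D(A)$. Being compact, they are perfect.

## 4. Lifting ideals to the universal cover

Fix a localizing subcategory $\mathcal S\subset\mathcal K(\Gamma)$. Call a map $f$ in $\mathcal K(T)$ *$\mathcal S$-null* if $p_!f$ factors through an object of $\mathcal S$. Equivalently, $p_!f$ vanishes in $\mathcal K(\Gamma)/\mathcal S$. The quotient functor preserves coproducts, so:

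**(∗)** *If the transition maps in Lemma 3.3 are $\mathcal S$-null, then $a\sim b$.*

Let $L,L'$ be the objects of two finite lines. By adjunction,
$$\operatorname{Hom}^*(p_!L,p_!L')=\bigoplus_{g\in\pi}\operatorname{Hom}^*(L,gL').$$
So every map between strings is a finite sum $f=\sum_gp_!f_g$. We call the $f_g$ its *components*.

**Lemma 4.1.** *If $f:p_!L\to p_!L'$ factors through $\mathcal S$, then every component of $f$ is $\mathcal S$-null.*

*Proof.* Put $E=k\pi/\mathfrak a^n$. Tensoring equivariant objects with $E$, using the diagonal action, defines a dg functor and hence an exact endofunctor $\Phi$ of $\mathcal K(\Gamma)$.

The module $E$ is finite-dimensional and all its composition factors are trivial. So $\Phi M$ has a finite filtration, split on each edge, with all quotients equal to $M$. Hence $\Phi\mathcal S\subset\mathcal S$, and $\Phi f$ factors through $\mathcal S$.

The formula $\varepsilon\otimes gx\mapsto g\varepsilon\otimes gx$, for $x\in L$, identifies the plain direct sum $E\otimes_kp_!L$ with $\Phi p_!L$. The same holds for $L'$. Under these identifications,
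$$\Phi f=\sum_g g^{-1}\otimes p_!f_g.$$
By (M), for large $n$ the finitely many elements $g^{-1}$ occurring here are linearly independent in $E$. Precompose with the inclusion given by $1\in E$, and postcompose with a suitable linear form on $E$. This isolates any chosen $p_!f_g$. ∎

**Corollary 4.2.** *Let $\ell$ be a lift of a string or band $Y\in\mathcal S$. Every map $L\to L'$ between finite lines that factors through $L_\ell$ is $\mathcal S$-null.*

*Proof.* The map factors as $L\to p^*Y\to L'$. Adjunction gives $p_!L\to Y\to p_*L'=p_!L'$. The given map is the component of this composite at $1\in\pi$. ∎

## 5. Two lemmas on the action of $\pi$

For $H\le\pi$, let $\Lambda(H)$ be the set of accumulation points of an orbit $Hv$ of vertices. It does not depend on $v$. We use the standard fact that, if $\Lambda(H)$ is infinite, the pairs $(h^-,h^+)$ with $1\ne h\in H$ are dense in $\Lambda(H)^2$.

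**Lemma 5.1.** *Let $K$ be a block with stabiliser $H$. Every accumulation point of $K$ lies in $\Lambda(H)$.*

*Proof.* We first show that at most one block meets three given directions at a vertex. Suppose $x_1,x_2,x_3$ lie in one block and $y_1,y_2,y_3$ in another, with $x_i$ and $y_i$ in the $i$-th direction. By Proposition 3.4(2), all the $y_i$ lie in one of the three intervals cut out by the $x_i$, say the one between $x_1$ and $x_2$. Then $x_1,x_2$ separate $x_3$ from $y_3$. This is impossible, because the third direction is an interval avoiding $x_1$ and $x_2$.

Now let distinct points $x_n\in K$ converge to $x$, and fix $y\in K\setminus\{x\}$. The medians $m_n$ of $y,x_n,x_{n+1}$ converge to $x$. Each comes with a triple of directions that meet $K$.

There are only finitely many $\pi$-orbits of vertices with a triple of directions. Passing to a subsequence, we find $h_n\in\pi$ taking $m_1$ and its triple to $m_n$ and its triple. The first paragraph gives $h_nK=K$. Thus $h_n\in H$ and $h_nm_1\to x$. ∎

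**Lemma 5.2.** *Suppose $\Lambda(H)$ is infinite, and let $U^-,U^+$ be open sets meeting $\Lambda(H)$. Then some $g\in H\setminus\{1\}$ has $g^\pm\in U^\pm$ and $w(g)=0$.*

*Proof.* Take an element of $H$ whose axis runs from $U^-$ to $U^+$, and let $\sigma$ be an oriented segment of that axis. Let $\Omega^-$ be the half-tree behind the first edge of $\sigma$, and $\Omega^+$ the half-tree beyond its last edge, ends included. Choose $\sigma$ so long that $\Omega^\pm\subset U^\pm$.

Choose $j\in H$ with both fixed points in $\Omega^+$. After replacing $j$ by a power, $j^{\pm1}\sigma\subset\Omega^+$. The connected set $j\Omega^-\cup j\sigma$ contains no edge of $\sigma$, because $\sigma\subset j\Omega^+$. Hence $j\Omega^-\subset\Omega^+$. Likewise $j^{-1}\Omega^-\subset\Omega^+$.

Choose $h\in H$ with $h^-\in\Omega^-$ and $h^+\in j\Omega^-$, and with translation length greater than the length of $\sigma$. Put $h'=j^{-1}h^{-1}j$. Both axes run from $\Omega^-$ to $\Omega^+$, and $w(h')=-w(h)$.

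One period of each axis, starting with $\sigma$, projects to a cyclically reduced loop in $\Gamma$. The two loops start with the same oriented edge. So their concatenation is cyclically reduced, and its turns are exactly the turns of the two loops. It follows that $g=hh'$ has an axis running through $\sigma$, and $w(g)=w(h)+w(h')=0$. ∎

## 6. Proof of Theorem A for smooth algebras

Let $J$ be the ideal of maps in $\operatorname{per}A$ that factor through finite sums of strings.

**Lemma 6.1.** *A map $f:B(g,V)\to B(g',V')$ lies in $J$ if the two curves differ. If $g=g'$, it is congruent modulo $J$ to a map induced by an $R$-linear map $V\to V'$.*

*Proof.* Write $Z,Z'$ for the two bands and $L'=L_{g'^-g'^+}$.

Let $f_0:p^*Z\to V'\otimes L'$ be a closed graded map of finite support. Its adjoint $Z\to p_*(V'\otimes L')$ lands in $V'\otimes p_!L'$. So the map $Z\to Z'$ given by $\sum_{x\in\pi}xf_0$ factors through $V'\otimes p_!L'$. This object is a homotopy colimit of finite sums of strings, and $Z$ is compact. Hence the map lies in $J$.

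Now decompose $p^*f$ into closed components indexed by pairs of lifts. Only pairs sharing a vertex contribute, and they form finitely many $\pi$-orbits. Two distinct axes have finite intersection and trivial common stabiliser. The contribution of their orbit therefore has the form just considered.

If $g=g'$, one orbit remains. It is given by a $g$-equivariant closed map $\psi:V\otimes L'\to V'\otimes L'$. Closedness forces all its edge components to equal a single map $\varphi:V\to V'$, and equivariance makes $\varphi$ linear over $R$.

The difference $\psi-\varphi\otimes1$ has zero edge components. It is therefore a sum of closed maps, each supported at one vertex. By equivariance it equals $\sum_ng^nf_0$ for a closed map $f_0$ of finite support, so its contribution lies in $J$. ∎

Let $\mathcal S\subset D(A)$ be smashing, and put $\mathcal S_0=\operatorname{Loc}(\mathcal S\cap\operatorname{per}A)$. Let $I\supset I_0$ be the ideals attached to these subcategories in (K).

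It suffices to prove $I=I_0$. In that case (K) shows that every map from a compact object to an object of $\mathcal S\cap\mathcal S_0^\perp$ is zero. So this intersection vanishes, and the localization triangles for $\mathcal S_0$ give $\mathcal S=\mathcal S_0$.

### Step 1: $I\subset J+I_0$

It is enough to consider $f\in I$ from $B(g,V)$ to $B(g',V')$. Since $I=I^n$, we can write $f$ as a sum of composites of $n$ maps in $I$ between indecomposables.

Modulo $J+I_0$, discard the composites that involve a string, an object of $\mathcal S$, or bands on two different curves. By Lemma 6.1, each remaining composite is congruent to the map induced by a composite $\varphi_n\cdots\varphi_1:V\to V'$ of maps between indecomposable $R$-modules.

No $\varphi_i$ is invertible. Indeed, maps in $J$ between bands lie in the radical. If $\varphi_i$ were invertible, the corresponding map in $I$ would be invertible, and its source would lie in $\mathcal S$.

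Such a composite vanishes once $n\ge\operatorname{length}V+\operatorname{length}V'$. To see this, let $q$ be an irreducible polynomial. Give a nonzero map $R/q^i\to R/q^j$ that sends $1$ to a unit times $q^s$ the weight $2s+i-j$. Weights add under nonzero composition, are positive for non-isomorphisms, and are at most $i+j-2$. This proves Step 1.

### Step 2: a dense chain

Suppose $I\ne I_0$. Call a map between finite lines *bad* if it is $\mathcal S$-null but not $\mathcal S_0$-null. A bad map is not invertible, since a string in $\mathcal S$ lies in $\mathcal S_0$.

By Step 1, $I=I^5\subset IJIJI+I_0$. So some map between strings lies in $I\setminus I_0$. By Lemma 4.1, one of its components is bad.

*Every bad map $f$ is a composite of two bad maps.* Since $I=I^3\subset IJI+I_0$, we can write
$$p_!f=\sum_i\beta_i\alpha_i+\gamma,$$
where $\alpha_i,\beta_i\in I$ are maps between strings and $\gamma\in I_0$. Take the component at $1\in\pi$ and apply Lemma 4.1 to both $\mathcal S$ and $\mathcal S_0$. This writes $f$ as an $\mathcal S_0$-null map plus a sum of composites of two $\mathcal S$-null maps between finite lines.

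One of these composites is nonzero. By Corollary 3.2(1), it is a scalar multiple of $f$. Neither factor is $\mathcal S_0$-null, since $f$ is not. This proves the claim.

Iterating and using Corollary 3.2(2), we obtain finite lines $a_tb_t$, indexed by the dyadic rationals $t\in[0,1]$. For $s<t$ we have
$$a_0\le a_s\le a_t\le a_1<b_0\le b_s\le b_t\le b_1<a_0,$$
and the nonzero map $L_{a_sb_s}\to L_{a_tb_t}$ is bad. In particular, these lines are distinct.

After restricting to a dyadic subinterval, rescaling, and possibly exchanging the letters $a$ and $b$, we may assume that $b_t$ is strictly increasing and that $a_t$ is either constant or strictly increasing.

### Step 3: a compact object inside the chain

Consider the partition attached to $\mathcal S$. For dyadic $t>0$, put
$$\bar a_t=\lim_{s\uparrow t}a_s,\qquad\bar b_t=\lim_{s\uparrow t}b_s.$$
By (∗), $\bar a_t\sim\bar b_t$. For $s<t$ we have $\bar a_s\le\bar a_t<\bar b_s<\bar b_t<\bar a_s$, so the lines $\bar a_s\bar b_s$ and $\bar a_t\bar b_t$ meet. By Proposition 3.4, all these points lie in one block $K$. Let $H$ be its stabiliser.

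Each interval $(b_s,b_t)$ contains a closed subinterval with infinitely many points of $K$. By compactness and Lemma 5.1, it meets $\Lambda(H)$. In particular, $\Lambda(H)$ is infinite. If $a_t$ is strictly increasing, each interval $(a_s,a_t)$ also meets $\Lambda(H)$.

*Case 1: $a_t=a$ is constant.* Then $a$ is a vertex in $K$. The orbit $Ha$ accumulates at a point of $(b_0,b_1)$, so there is a vertex $c\in K\cap(b_0,b_1)$. The string $p_!L_{ac}$ lies in $\mathcal S$, hence in $\mathcal S_0$. The bad map $L_{ab_0}\to L_{ab_1}$ factors through $L_{ac}$, a contradiction.

*Case 2: $a_t$ is strictly increasing.* By Lemma 5.2, there is $g\in H$ with
$$w(g)=0,\qquad g^-\in(a_{1/4},a_{1/2}),\qquad g^+\in(b_0,b_1).$$
The points $\bar a_{1/4}$ and $\bar a_1$ of $K$ lie on opposite sides of its axis. Hence $g^-\sim g^+$, by Proposition 3.4(3).

The primitive root of $g$ also has winding number zero. By triangle (1), the bands on this axis lie in $\mathcal S$, hence in $\mathcal S_0$. The bad map $L_{a_0b_0}\to L_{a_1b_1}$ factors through $L_{g^-g^+}$. Corollary 4.2, applied to $\mathcal S_0$, shows that it is $\mathcal S_0$-null, a contradiction.

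Thus $I=I_0$. ∎

## 7. Proof of Theorem B

The main point is that once a band is crossed by an object of the subcategory, its eigenvalue no longer matters.

**Proposition 7.1.** *Let $\mathcal S$ be localizing and $B(g,V)\in\mathcal S$. Suppose the axis of $g$ crosses a lift of a string or band in $\mathcal S$. Then $g^-\sim g^+$.*

*Proof.* Write $a=g^-$ and $b=g^+$. Let $cd$ be the crossing lift, with $a<c<b<d<a$. Take any vertices $x,y$ with $x<a<y<b<x$.

For large $n$, put $c_\pm=g^{\pm n}c$ and $d_\pm=g^{\pm n}d$. We can choose vertices $x',x'',y',y''$ such that
$$x<d_-<x'<a<x''<c_-<y<c_+<y'<b<y''<d_+<x,$$
with $x'$ and $y'$ as close to $a$ and $b$ as we like. By Corollary 3.2(2):

- every map $L_{xy}\to L_{x''y''}$ factors through $L_{ab}$;
- every map $L_{xx''}\to L_{x'y'}$ factors through $L_{d_-c_-}$;
- every map $L_{y''y}\to L_{x'y'}$ factors through $L_{d_+c_+}$.

By Corollary 4.2, all these maps are $\mathcal S$-null.

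Apply $p_!$ and pass to the quotient by $\mathcal S$. By the first item and Corollary 3.2(3), the map $L_{xx''}\oplus L_{y''y}\to L_{xy}$ becomes a split epimorphism. By the other two items, its composite with $L_{xy}\to L_{x'y'}$ becomes zero. So $L_{xy}\to L_{x'y'}$ is $\mathcal S$-null. Iterate and apply (∗). ∎

Let $\mathcal Y$ be a set of strings and bands, and let $\mathcal L$ be the set of all their lifts. The *components* of $\mathcal L$ are the classes of the equivalence relation generated by meeting.

**Theorem 7.2 (membership criterion).** *An indecomposable $X$ lies in $\operatorname{thick}\mathcal Y$ if and only if one of the following holds.*

- **(a)** *$X=p_!L_{ab}$ is a string, and $a,b$ are endpoints of lines in the same component of $\mathcal L$.*
- **(b)** *$X=B(g,V)$, and the axis of $g$ crosses a line $\ell'\in\mathcal L$ such that $\ell'$ and $g\ell'$ lie in the same component.*
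- **(c)** *$X$ is a band, and $\mathcal Y$ contains a band with the same curve and support.*

*Proof of sufficiency.* Take $\mathcal S=\operatorname{Loc}\mathcal Y$. An axis that meets a different line of $\mathcal L$ crosses it. By Propositions 7.1 and 3.4, the endpoints of the lines in a component therefore lie in one block, unless the component is a single axis.

In case (a), this gives $X\in\mathcal S$. In case (b), $g$ stabilises the block containing the endpoints of $\ell'$, so $X\in\mathcal S$ by Proposition 3.4(3) and triangle (1). In both cases (N) applies.

In case (c), use the exact functor $-\otimes_Rp_!L_{g^-g^+}$. Two indecomposable finite-length modules with the same support generate the same thick subcategory of $D^b(R)$.

*Proof of necessity.* We may assume that $\mathcal Y$ is finite, with direct sum $Y$. Let $\ell$ be the defining line of $X$. Then $L_\ell\in\operatorname{thick}(p^*Y)$, so some line of $\mathcal L$ has a nonzero map to $L_\ell$. Let $C$ be its component.

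Write $p^*Y=Y_C\oplus Y'$, where $Y_C$ collects the lines in $C$. Locally finite sums are also products, so Corollary 3.2(1) shows that $Y_C$ and $Y'$ are mutually orthogonal. Since $L_\ell$ is indecomposable, $L_\ell\in\operatorname{thick}(Y_C)$.

If $X$ is a string, apply the homological functors $M\mapsto H^*(M_v)$. Such a functor is nonzero on a line exactly when $v$ is an endpoint of that line. This gives (a).

Now let $X=B(g,V)$. The functors $M\mapsto H^*(M_e)$ show that each edge of $\ell$ lies on a line of $C$. Hence every neighbourhood of $g^-$ or $g^+$ contains an endpoint of a line of $C$.

Suppose $\ell$ crosses some $\ell'\in\mathcal L$. Each of $\ell'$ and $g\ell'$ separates $g^-$ from $g^+$, so it has endpoints of lines of $C$ strictly on both sides. Since $C$ is connected under meeting, each of them meets a line of $C$. This gives (b).

Otherwise, $\ell$ shares an end with a line of $C$. Then $\ell\in\mathcal L$, and $\ell$ meets no other line of $\mathcal L$. Consider the homological functor
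$$\operatorname{Hom}^*(p_!L_\ell,-)=\operatorname{Hom}^*(L_\ell,p^*(-)),$$
which takes values in $R$-modules. By Corollary 3.2(1), it sends $B(g,W)$ to $W$ and kills the members of $\mathcal Y$ on other curves. Therefore the support of $V$ occurs among the supports of the bands $B(g,W)\in\mathcal Y$. This is (c). ∎

### Translation to subsurfaces

The case $A=k$ is trivial. Otherwise, give $\Sigma$ a hyperbolic metric with geodesic boundary and with ideal vertices at the marked points. Then $\mathbb S$ is the ideal boundary of its universal cover. Represent curves by geodesics, including the endpoints of arcs. Two lifts meet exactly when the corresponding geodesics intersect.

Let $N$ be a finite set of curves. Call a member *isolated* if it is a simple closed geodesic disjoint from the other members. Take a regular neighbourhood of the non-isolated members, fill in the discs bounded by its boundary circles, and push it off $\partial\Sigma$ away from the marked points. This is the subsurface $F(N)$ *filled* by these curves.

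We use the standard fact that $F(N)$ is, up to isotopy, the smallest marked subsurface carrying the non-isolated members of $N$. (See [FM, Chapter 1] for geodesic representatives and minimal position.) We need three further observations.

**(i) Conditions (a) and (b) say that $F(N)$ carries the curve of $X$,** where $\mathcal Y$ is finite and $N$ is its set of curves.

The components of $\mathcal L$ correspond to the components of the preimage of $\bigcup N$. So (a) says that the arc is homotopic into $F(N)$. Condition (b) says that the closed curve is homotopic into $F(N)$ and crosses a member of $N$. Here we use, as in the proof above, that if $g$ stabilises a component, then every line of $\mathcal L$ crossing its axis belongs to that component. Finally, a primitive closed curve in $F(N)$ crosses no member of $N$ exactly when it can also be homotoped off $F(N)$, that is, when it is homotopic to an unmarked boundary circle.

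**(ii) Ascending chains of marked subsurfaces stabilise.**

The number of marked points of $F$ minus $\chi(F)$ does not decrease under inclusion, so it is bounded by its value on $\Sigma$. If it is unchanged under an inclusion of non-isotopic subsurfaces, then the larger one arises by joining pairs of boundary circles with annuli. This reduces the number of boundary circles.

**(iii) Every marked subsurface is $F(N)$ for a finite set $N$ of arcs and non-isolated closed curves of winding number zero.**

We treat each component separately. A component with marked points is a neighbourhood of an embedded graph with those points as vertices. Take the edges of this graph.

For an unmarked component with fundamental group $H$, choose a closed geodesic that fills it, with axis $\ell$. There is a finite generating set $E\ni1$ of $H$ such that the graph on $E$, in which $x$ and $x'$ are joined when $x\ell$ crosses $x'\ell$, is connected. Crossing is an open condition on endpoints. By Lemma 5.2, the same graph is connected for the axis of some $g\in H$ with $w(g)=0$. The component of this axis among its translates is then stabilised by $H$. So its closed curve fills the given surface.

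*Proof of Theorem B.* Given $(F,\Theta)$, choose $N$ as in (iii). Take one object on each curve of $N$, and one band for each element of $\Theta$. The curves in $\Theta$ are isolated in this collection. By Theorem 7.2 and (i), the thick subcategory generated has exactly the stated indecomposables.

The condition for inclusion is clearly sufficient. Conversely, suppose $\mathcal T(F,\Theta)\subset\mathcal T(F',\Theta')$. The curves of $N$ are non-isolated, so they do not occur in $\Theta'$ and must be carried by $F'$. Hence $F=F(N)$ is isotopic into $F'$. The condition on $\Theta$ is immediate. In particular, different pairs give different subcategories.

Finally, let $\mathcal T$ be thick. Consider the finite sets $N$ of curves of objects in $\mathcal T$. The subsurface $F(N)$ grows with $N$, so by (ii) there is a largest one, $F=F(N_0)$. By (i), $\mathcal T$ contains every string and band on a curve carried by $F$.

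Any other curve $c$ of an object in $\mathcal T$ is isolated in every such set $N\supset N_0\cup\{c\}$. These curves are therefore simple, pairwise disjoint, and can be drawn off $F$. Let $\Theta$ record them together with the supports that occur in $\mathcal T$. By Theorem 7.2(c), $\mathcal T=\mathcal T(F,\Theta)$. ∎

## 8. Non-smooth algebras and applications

**Lemma 8.1.** *Suppose the telescope conjecture holds for $\mathcal D$, and let $\mathcal D'$ be a localizing subcategory generated by compact objects of $\mathcal D$. Then the conjecture holds for $\mathcal D'$ and for $\mathcal D/\mathcal D'$.*

*Proof.* A smashing subcategory of $\mathcal D'$ is smashing in $\mathcal D$, by composing right adjoints. Its compact generators are also compact in $\mathcal D'$.

The quotient is equivalent to $\mathcal D'^\perp$, which is closed under coproducts in $\mathcal D$. A smashing subcategory of the quotient and its preimage in $\mathcal D$ have the same local objects. So the preimage is smashing, and its compact generators map to compact generators. ∎

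*End of the proof of Theorem A.* We may assume that $A=A_\Gamma$ is connected. For each unmarked boundary component, attach a pendant edge to $\Gamma$ in a corner of that component. Each new leaf supplies a marked point, so the resulting algebra $\tilde A$ is smooth.

We have $A=\varepsilon\tilde A\varepsilon$, where $\varepsilon$ is the sum of the idempotents of the old edges. Hence $D(A)\simeq\operatorname{Loc}(\varepsilon\tilde A)\subset D(\tilde A)$. Apply §6 and Lemma 8.1. The asserted bijection follows from (N). ∎

**Corollary 8.2.** *For every connected finite-dimensional graded gentle algebra $A$, the thick subcategories of $\operatorname{per}A$ correspond to the pairs of Theorem B for $\tilde A$ that lie below $(F_\Gamma,\emptyset)$, where $F_\Gamma$ is filled by the old edges.*

*If $A$ is ungraded, the thick subcategories of $D^b(\operatorname{mod}A)$ correspond to the pairs $(F,\Theta)$ for $\tilde A$ such that $\mathcal T(F,\Theta)$ contains the simple modules at the new edges.*

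*Proof.* The first statement follows from $\operatorname{per}A\simeq\operatorname{thick}(\varepsilon\tilde A)$. For the second, choose $\tilde A$ ungraded, so that $\operatorname{per}\tilde A=D^b(\operatorname{mod}\tilde A)$. The category $\operatorname{mod}A$ is the Serre quotient of $\operatorname{mod}\tilde A$ by these simple modules. By [Mi, Theorem 3.2], $D^b(\operatorname{mod}A)$ is the corresponding Verdier quotient. ∎

**Corollary 8.3.** *The telescope conjecture holds for:*

1. *the derived category of modules over the partially wrapped Fukaya category of any graded marked surface in the sense of [HKK], including the fully wrapped case;*
2. *$D(\operatorname{Qcoh}X)$, where $X$ is a chain or cycle of projective lines over an algebraically closed field, including the nodal cubic.*

*Proof.* In (1), add stops until every boundary component has one. The resulting category is $\operatorname{per}A$ for a smooth finite-dimensional graded gentle algebra $A$. The original category is its dg quotient by finitely many arcs [HKK, §3].

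In (2), Burban and Drozd [BD] construct a finite-dimensional gentle algebra $A$ and a fully faithful derived functor $\operatorname{Perf}X\to\operatorname{per}A$. It identifies $D(\operatorname{Qcoh}X)$ with the localizing subcategory of $D(A)$ generated by its image.

In both cases, apply Theorem A and Lemma 8.1. ∎
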